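\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\bar\kappa}
\DeclareMathOperator{\dis}{dis}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the density of graphs of bounded local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{local connectivity} of two vertices of a graph is the largest number of internally disjoint paths between them. How many edges can an $n$-vertex graph have if all its local connectivities are at most~$k$? This problem goes back to Bollob\'as and Erd\H{o}s (1962), who conjectured that the answer is about $(k+1)n/2$. Their conjecture was refuted in the 1970s, but the bounds obtained then, roughly $kn/2$ and~$kn$, remained a factor of two apart.

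We solve the problem asymptotically: for large~$k$, the maximum number of edges per vertex is $(4-2\sqrt3+o(1))k$. Thus neither of the classical bounds is of the right size.

We also show that the bound of Bollob\'as and Erd\H{o}s is asymptotically correct for graphs with $O(k)$ vertices.
\end{abstract}

\section{Introduction}

Given two vertices $u,v$ of a graph~$G$, their \emph{local connectivity} $\kappa(u,v)$ is the maximum number of internally disjoint $u$--$v$ paths in~$G$. We write $\lc(G)$ for the maximum of $\kappa(u,v)$ over all pairs of distinct vertices, and $e_k(n)$ for the maximum number of edges of an $n$-vertex graph with $\lc(G)\le k$. Taking disjoint unions shows that $e_k$ is superadditive, so
\[
c_k:=\lim_{n\to\infty}\frac{e_k(n)}{n}=\sup_n\frac{e_k(n)}{n}.
\]

Determining $e_k(n)$ is one of the oldest extremal problems on connectivity; see \cite[Chapter~I]{bollobasbook} for an account. Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that one cannot do better than to take copies of~$K_{k+1}$ with one vertex in common, which would give $c_k=(k+1)/2$. This is true for $k=2$, by B\'artfai~\cite{bartfai}, and for $k=3$, by Bollob\'as~\cite{bollobas66}. Mader~\cite{maderedge} proved the corresponding statement about edge-disjoint paths for all~$k$.

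For internally disjoint paths, the conjecture was disproved by Leonard~\cite{leonard} for $k=4$ and by Mader~\cite{maderedge} for larger~$k$. S{\o}rensen and Thomassen~\cite{ST} showed that $c_4=8/3$ and that $c_k\ge (k^2+k-2)/(2k-1)$ in general. In the other direction, Mader~\cite{madergrad} proved that every graph of minimum degree greater than~$k$ contains two vertices of local connectivity greater than~$k$. Together, these results give
\[
\frac k2+\frac34-o(1)\;\le\; c_k\;\le\; k .
\]
To our knowledge, neither leading coefficient has been improved since. We determine the correct one, which is $4-2\sqrt3\approx0.5359$.

\begin{theorem}\label{main}
We have $c_k=(4-2\sqrt3+o(1))k$ as $k\to\infty$. More precisely:
\begin{enumerate}[(i)]
\item For all integers $1\le s\le k$,
\[
c_k\ge \frac{(k+1-s)(k+s)}{2k+2-s},
\]
and hence $c_k\ge(4-2\sqrt3)k-O(1)$.
\item For every $\eps>0$ and all sufficiently large~$k$, every graph~$G$ with $\lc(G)\le k$ has at most $(4-2\sqrt3+\eps)k|G|$ edges.
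\end{enumerate}
\end{theorem}

So the conjecture of Bollob\'as and Erd\H{o}s is off by a constant factor, while the earlier counterexamples exceed its value of~$c_k$ only by an additive constant. The graphs that we use for~(i) have $\Theta(k^2)$ vertices. Some superlinear order is necessary.

\begin{theorem}\label{small}
For all $L,\eps>0$ and all sufficiently large~$k$, every graph~$G$ with $\lc(G)\le k$ and $|G|\le Lk$ has at most $(\frac12+\eps)k|G|$ edges.
\end{theorem}

Our first reduction parallels the method of Wei{\ss}auer~\cite{weissauer} for graphs without a $k$-block, that is, without $k$ vertices no two of which can be separated by fewer than~$k$ vertices. He takes a tree-decomposition of lexicographically minimum \emph{fatness}, as introduced by Bellenbaum and Diestel~\cite{BD}. Its parts cannot be broken by small separations, so the vertices of high degree in a torso are inseparable, and there can be only few of them. We prove a similar statement for pairs of vertices. In place of tree-decompositions we use covers which satisfy a counting condition taken from Mader's theorem on highly connected subgraphs~\cite{mader72}. In a cover of minimum fatness, each part has at most one vertex of high degree, and every small separation of a part has a side with $O(k)$ vertices.

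It then remains to study those small sides. We show that a typical vertex of degree well above~$k$ either has neighbors of correspondingly low degree, or lies on the boundary of at least two `pockets'. A discharging argument makes the vertices inside the pockets pay for its excess. Along the way we need a partition lemma whose proof is modelled on that of Szemer\'edi's regularity lemma~\cite{szemeredi}. The idea of applying such a lemma simultaneously to the dense spots of a sparse graph is due to Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi~\cite{HKPSSS}. The proofs below rely on no outside result other than Menger's theorem.

Section~\ref{prelims} fixes our notation, and Section~\ref{construction} contains the construction for Theorem~\ref{main}~(i). In Section~\ref{covers} we use covers of minimum fatness to reduce the upper bound to a class of graphs that we call tame. Their structure is described in Section~\ref{structure}. The discharging argument, and the proofs of Theorem~\ref{main}~(ii) and Theorem~\ref{small}, follow in Section~\ref{discharging}. We close with some questions in Section~\ref{conclusion}.

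\section{Preliminaries}\label{prelims}

Graphs are finite and simple, unless we explicitly allow loops. We write $|G|$ for the order of~$G$, $e(G)$ for its number of edges and $d(G)=2e(G)/|G|$ for its average degree. The neighborhood of a vertex~$v$ is~$N(v)$, and its degree is $d(v)=|N(v)|$.

A \emph{separation} of~$G$ is a partition $(A,S,B)$ of~$V(G)$, with empty classes allowed, such that no edge joins~$A$ to~$B$. Its \emph{order} is~$|S|$. It \emph{splits} the ordered pair $(u,v)$ of distinct vertices if
\[
N(u)\sub A\cup S\quad\text{and}\quad N(v)\sub B\cup S .
\]
In that case $(B,S,A)$ splits $(v,u)$. We call~$G$ \emph{$k$-separable} if every pair of distinct vertices is split by a separation of order at most~$k$. Subgraphs of $k$-separable graphs are $k$-separable.

\begin{lemma}\label{menger}
If $\lc(G)\le k$, then $G$ is $(k+2)$-separable.
\end{lemma}

\begin{proof}
Let $u\ne v$, and let $G'$ arise from~$G$ by deleting the edge~$uv$ if it exists. By Menger's theorem, some set $S_0\sub V(G)\sm\{u,v\}$ of at most~$k$ vertices separates~$u$ from~$v$ in~$G'$. Let $A_0$ be the vertex set of the component of $G'-S_0$ containing~$u$. Take $A:=A_0\sm\{u\}$ and $S:=S_0\cup\{u,v\}$, and let $B$ consist of the remaining vertices.
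\end{proof}

Throughout the paper we put
\[
\beta:=7-4\sqrt3\quad\text{and}\quad \gamma:=1+\beta=2(4-2\sqrt3).
\]
We shall use that
\begin{equation}\label{constants}
\gamma^2=16\beta\quad\text{and}\quad \tfrac1{14}<\beta<\tfrac1{12}.
\end{equation}

\section{Dense graphs of small local connectivity}\label{construction}

Two vertices of degree greater than~$k$ must be separated by a small set. This is possible if each of them has many neighbors in a clique that has few other attachments.

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let $t:=k+1-s$. Take disjoint cliques $C_0,\dots,C_s$ of order~$t$. For every two-element set $\{i,j\}\sub\{0,\dots,s\}$ add a vertex~$x_{ij}$ and join it to all of $C_i\cup C_j$. Call the resulting graph~$G$.

The vertices of the cliques have degree $t-1+s=k$. To see that $\lc(G)\le k$, it therefore suffices to consider two distinct added vertices $x_{ij}$ and~$x_{ab}$. We may assume that $j\notin\{a,b\}$. The set
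\[
C_i\cup\{x_{jl}\colon l\ne i,j\}
\]
has $t+s-1=k$ elements, avoids~$x_{ab}$, and separates $C_j\cup\{x_{ij}\}$ from the rest of~$G$. Hence $\kappa(x_{ij},x_{ab})\le k$.

We have $|G|=(s+1)(t+s/2)$ and $e(G)=(s+1)\bigl(\binom t2+st\bigr)$, so
\[
c_k\ge\frac{e(G)}{|G|}=\frac{(k+1-s)(k+s)}{2k+2-s}.
\]
For $\sigma=2-\sqrt3$ we have $(1-\sigma^2)/(2-\sigma)=4-2\sqrt3$. Taking $s=\lceil\sigma k\rceil$ gives the second assertion.
\end{proof}

\section{Atomic covers}\label{covers}

Let $k\ge1$ and $\ell\ge2$ be integers and let $G$ be a graph on $n\ge\ell k$ vertices. A \emph{cover} of~$G$ is a finite family $(U_t)_{t\in T}$ of vertex sets, its \emph{parts}, such that
\begin{enumerate}[(C1)]
\item every edge of~$G$ has both its ends in some part,
\item every part has at least $\ell k$ vertices,
\item $\sum_{t\in T}(|U_t|-k)\le n-k$.
\end{enumerate}
The single part~$V(G)$ forms a cover. As for tree-decompositions~\cite{BD,weissauer}, the \emph{fatness} of a cover is the sequence $(a_0,\dots,a_n)$ in which $a_i$ counts the parts of size $n-i$. A cover is \emph{atomic} if its fatness is lexicographically minimum.

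\begin{lemma}\label{atomic}
Let $U$ be a part of an atomic cover. Then every separation $(A,S,B)$ of~$G[U]$ of order at most~$k$ satisfies $\min\{|A|,|B|\}\le\ell k$.
\end{lemma}

\begin{proof}
Otherwise replace~$U$ by the two smaller parts $A\cup S$ and $B\cup S$. This preserves (C1) and~(C2), and it changes the sum in~(C3) by $|S|-k\le0$. The new cover has smaller fatness.
\end{proof}

Call a graph \emph{$(k,L)$-tame} if its maximum degree is at most~$Lk$ and any two distinct vertices are split, in one of their two orders, by a separation $(A,S,B)$ with $|S|\le k$ and $|A\cup S|\le Lk$.

\begin{lemma}\label{tame subgraph}
Let $L\ge3$ be an integer. Every $k$-separable graph~$G$ has a $(k,L)$-tame subgraph of average degree at least $\bigl(1-\frac1{L-1}\bigr)d(G)-2$.
\end{lemma}

\begin{proof}
Let $\ell:=L-1$. If $|G|<\ell k$, put $U:=V(G)$. Otherwise take an atomic cover. By (C1) and~(C3), one of its parts~$U$ spans at least $(|U|-k)e(G)/|G|$ edges. In both cases $d(G[U])\ge(1-1/\ell)d(G)$, and the conclusion of Lemma~\ref{atomic} holds for~$U$.

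As $G[U]$ is $k$-separable, any two of its vertices can be named $u,v$ so that $(u,v)$ is split by a separation $(A,S,B)$ of~$G[U]$ with $|S|\le k$ and $|A|\le\ell k$. Then $u$ has degree at most $|A\cup S|\le Lk$ in~$G[U]$. So at most one vertex of~$G[U]$ has degree greater than~$Lk$. Deleting the edges at this vertex leaves a $(k,L)$-tame graph and lowers the average degree by less than~$2$.
\end{proof}

Both our upper bounds will follow from the next theorem.

\begin{theorem}\label{tame theorem}
Let $L\ge3$ and $0<\eps<1$, and let $k$ be sufficiently large in terms of $L$ and~$\eps$. Every $(k,L)$-tame graph~$G$ satisfies $d(G)\le(\gamma+20\eps)k$. If moreover $|G|\le Lk$, then $d(G)\le(1+20\eps)k$.
\end{theorem}

\section{The structure of tame graphs}\label{structure}

In this section we fix $L\ge3$ and $0<\eps<1$. A \emph{constant} is a number that depends only on $L$ and~$\eps$, and the same applies to the constants hidden in $O$-notation. Let $k$ be sufficiently large, and let $G$ be a $(k,L)$-tame graph on $n\ge k$ vertices.

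\subsection{Regions and cells}

We first cover as much of~$G$ as we can by small sides of separations.

\begin{lemma}\label{regions}
There are a constant $C\ge1$, a spanning subgraph~$G_1$ of~$G$ with $e(G_1)\ge e(G)-2\eps kn$, a partition of~$V(G)$ into a set~$H$ and \emph{regions} $V_1,\dots,V_q$, and sets $W_1,\dots,W_q\sub V(G)$ with the following properties.
\begin{enumerate}[(R1)]
\item We have $q\le n/(\eps k)$. If $n\le Lk$, then $H=\emptyset$.
\item The set $W_i$ contains $V_i$ and all neighbors of~$V_i$ in~$G_1$. It has at most $Ck$ vertices, and $W_i\sm H$ is a union of at most~$C$ regions. Every vertex lies in at most~$C$ of the sets~$W_i$.
\item Any two distinct vertices are split in~$G_1$, in one of their two orders, by a separation $(A,S,B)$ of~$G_1$ such that $|S|\le(1+\eps)k$ and $A$ is contained in the union of at most~$C$ regions.
\end{enumerate}
\end{lemma}

\begin{proof}
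Call a set~$A$ \emph{small} if $G$ has a separation $(A,S,B)$ with $|S|\le k$ and $|A\cup S|\le Lk$. For as long as possible, choose small sets $A_1,A_2,\dots$ such that $V_i:=A_i\sm(A_1\cup\dots\cup A_{i-1})$ has at least $\eps k$ vertices. If $n\le Lk$, begin with $A_1=V(G)$. Let $H$ be the set of vertices that remain. Then (R1) holds, and every small set has fewer than $\eps k$ vertices in~$H$. Each~$V_i$, together with its neighbors, has at most $Lk$ vertices.

Let $\delta:=\eps^2/L$. Apply the following two rules until neither changes the graph, and let $G_1$ be the result.
\begin{itemize}
\item If a vertex has fewer than $\delta k$ neighbors in a region, delete the edges to these neighbors.
\item If a vertex outside~$H$ has fewer than $\delta k$ neighbors in~$H$, delete the edges to these neighbors.
\end{itemize}
The first rule deletes at most $q\cdot Lk\cdot\delta k\le\eps kn$ edges, and the second at most $\delta kn\le\eps kn$. For the rest of the proof, adjacency refers to~$G_1$.

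Every vertex has neighbors in at most $L/\delta$ regions. Moreover, each~$V_i$ has neighbors in at most $L/\delta$ regions, since every such region contains at least $\delta k$ of the at most $Lk$ neighbors of~$V_i$. Let $W_i$ be the union of~$V_i$, these regions, and the set of neighbors of~$V_i$ in~$H$. Then (R2) holds with $C:=3L^2/\delta^2$.

For (R3), take a separation $(A,S,B)$ as in the definition of tameness. Move the vertices of $A\cap H$ to~$S$, and move to~$B$ those other vertices of~$A$ that are isolated in~$G_1$. The result is a separation of~$G_1$ of order at most $(1+\eps)k$ which splits the same pair. Every vertex left in~$A$ has at least $\delta k$ neighbors, all of them in $A\cup S$. So if $V_i$ still meets~$A$, then at least $\delta k$ vertices of $A\cup S$ have a neighbor in~$V_i$. As $|A\cup S|\le Lk$, this happens for at most $L^2/\delta^2$ indices~$i$.
\end{proof}

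We call the vertices in~$H$ \emph{hubs}, and all others \emph{inner} vertices. Put $\alpha:=\eps/C^2$. Our next aim is to divide the regions into cells so that any substantial portion of a cell has almost the same neighbors as the whole cell.

\begin{lemma}\label{cells}
There are a constant~$r$, a spanning subgraph $G_2$ of~$G_1$ with $e(G_2)\ge e(G_1)-\eps kn$, a partition of each region~$V_i$ into at most~$r$ non-empty \emph{cells}, and for each cell $P\sub V_i$ a set $\Omega(P)\sub W_i$, such that the following hold.
\begin{enumerate}[(Z1)]
\item The set $\Omega(P)$ contains all neighbors of~$P$ in~$G_2$, and $\Omega(P)\sm H$ is a union of cells. For any cells $P,Q$ we have $Q\sub\Omega(P)$ if and only if $P\sub\Omega(Q)$.
\item Let $(A,S,B)$ be a separation of~$G_1$, and let $V_i$ be a region. The union of the sets $\Omega(P)$, taken over all cells $P\sub V_i$ with $|P\cap A|\ge\alpha|P|$, has at most $\alpha Ck$ vertices in~$B$.
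\end{enumerate}
\end{lemma}

\begin{proof}
We maintain for each~$i$ a partition of~$V_i$ into cells and a partition of $W_i\cap H$ into \emph{$i$-groups}, starting with the trivial partitions. A \emph{couple} is an ordered pair $(P,Q)$ such that $P$ is a cell, in~$V_i$ say, $Q$ is a cell or an $i$-group, and some edge of~$G_1$ joins a vertex of~$P$ to a vertex of~$Q$. We allow $P=Q$. The \emph{weight} of the couple is~$|P||Q|$. Since $Q\sub W_i$, the total weight of all couples is at most~$Ckn$.

A \emph{hole} in $(P,Q)$ is a pair of sets $P'\sub P$ and $Q'\sub Q$ with $|P'|\ge\alpha|P|$ and $|Q'|\ge\alpha|Q|$ such that no edge of~$G_1$ joins a vertex of~$P'$ to a vertex of~$Q'$. Suppose that the couples with a hole have total weight more than $\eps kn$. Choose one hole $(P',Q')$ in each such couple $(P,Q)$, and refine all partitions simultaneously by dividing $P$ according to~$P'$ and $Q$ according to~$Q'$. The total weight counts the pairs of vertices that lie in $P\times Q$ for some couple $(P,Q)$. Refining creates no new such pairs, and it destroys those in the sets $P'\times Q'$. So the total weight drops by at least $\alpha^2\eps kn$.

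This can happen at most $C/(\alpha^2\eps)$ times. If each of our partitions has at most~$r_0$ classes before a step, then by~(R2) each class occurs at most $(2C+1)r_0$ times as an entry of a couple. So each partition has at most $r_02^{(2C+1)r_0}$ classes after the step. Hence the number of classes in each final partition is bounded by a constant~$r$.

For the final partitions, let $\Omega(P)$ be the union of all~$Q$ such that $(P,Q)$ is a couple without a hole. Obtain $G_2$ from~$G_1$ by deleting the edges between $P$ and~$Q$ for every couple $(P,Q)$ with a hole. These are at most $\eps kn$ edges, and (Z1) holds.

The union in~(Z2) is a disjoint union of cells and $i$-groups $Q\sub W_i$. Each of them forms a couple $(P,Q)$ without a hole with some cell~$P$ that satisfies $|P\cap A|\ge\alpha|P|$. Since $(P\cap A,Q\cap B)$ is not a hole, we have $|Q\cap B|<\alpha|Q|$. Summing over~$Q$ gives~(Z2).
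\end{proof}

\subsection{Pockets}

From now on, $N(v)$ and $d(v)$ refer to~$G_2$. A \emph{pocket} is any union~$X$ of cells, possibly empty. We write $\|X\|$ for its number of cells and $\Omega(X)$ for the union of the sets $\Omega(P)$ over its cells~$P$, and we put $\Omega[X]:=X\cup\Omega(X)$. The \emph{cost} and the \emph{gain} of~$X$ for a vertex~$u$ are
\[
\phi_u(X):=\bigl|(\Omega(X)\cup N(u))\sm X\bigr|
\]
and
\[
g_u(X):=d(u)-\phi_u(X)=|X|-\bigl|\Omega[X]\sm N(u)\bigr| .
\]
One may think of the cost as the number of vertices needed to cut off $X\cup\{u\}$ from the rest of the graph.

Since $\phi_u(X)=|\Omega[X]\cup N(u)|-|X|$, the function~$\phi_u$ is submodular on the lattice of pockets. The second expression for the gain shows that
\begin{equation}\label{gain bound}
g_u(X)\le|N(u)\cap X|,
\end{equation}
and that any two disjoint pockets $X,Y$ satisfy
\begin{equation}\label{gain additive}
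0\le g_u(X\cup Y)-g_u(X)-g_u(Y)\le\bigl|\Omega[X]\cap\Omega[Y]\bigr| .
\end{equation}

A cell~$P$, and each of its vertices, is \emph{thin} if $|\Omega(P)|\le(1+3\eps)k$. For vertices $u,v$ and a cell~$P$ that is not thin, let
\[
\dis_P(u,v):=\bigl|\,|N(u)\cap P|-|N(v)\cap P|\,\bigr| .
\]
If $P$ is thin, let $\dis_P(u,v)$ be the same expression plus $\frac12|P\cap(N(u)\mathbin{\triangle}N(v))|$. For a pocket~$Z$, let $\dis_Z(u,v)$ be the sum of $\dis_P(u,v)$ over the cells of~$Z$. This is symmetric in $u$ and~$v$.

For distinct vertices $u,v$ we write $u\to v$ if there is a pocket~$X$ with $\|X\|\le Cr$ such that every pocket~$Z$ satisfies
\begin{equation}\label{arrow}
\phi_u(X)+|N(u)\cap X\cap Z|\le(1+4\eps)k+\dis_Z(u,v).
\end{equation}

\begin{lemma}\label{rounding}
For any two distinct vertices $u,v$ we have $u\to v$ or $v\to u$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $(u,v)$ is split by a separation $(A,S,B)$ as in~(R3). Let $X$ be the union of all cells~$P$ with $|P\cap A|\ge\alpha|P|$. At most~$C$ regions meet~$A$, and they have at most $C^2k$ vertices in total. Hence $\|X\|\le Cr$, and both $\alpha|X|$ and $|A\sm X|$ are at most~$\eps k$. By~(Z2) we also have $|\Omega(X)\cap B|\le\eps k$. As $N(u)$ avoids~$B$, it follows that
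\begin{equation}\label{cost}
\phi_u(X)\le|S\sm X|+2\eps k\le(1+3\eps)k-|S\cap X| .
\end{equation}

We claim that every cell $P\sub X$ satisfies
\begin{equation}\label{per cell}
|N(u)\cap P|\le|S\cap P|+\dis_P(u,v)+\alpha|P| .
\end{equation}
If $P$ is thin, this holds because $N(u)\cap N(v)\sub S$ and $|P\cap N(u)\sm N(v)|\le\dis_P(u,v)$. Suppose that $P$ is not thin. Then $|P\cap B|<\alpha|P|$, since otherwise (Z2), applied to $(A,S,B)$ and to $(B,S,A)$, would give $|\Omega(P)|\le|S|+2\alpha Ck\le(1+3\eps)k$. As $N(v)$ avoids~$A$, we get $|N(v)\cap P|\le|S\cap P|+\alpha|P|$, and (\ref{per cell}) follows.

Summing (\ref{per cell}) over the cells of $X\cap Z$ and adding~(\ref{cost}) yields~(\ref{arrow}).
\end{proof}

For a vertex~$u$ and a cell~$P$, let $p(u,P):=|N(u)\cap P|/|P|$. For a pocket~$Z$ put
\[
\pi_Z(u):=\sum_{P\sub Z\text{ thin}}|P|\,p(u,P)\bigl(1-p(u,P)\bigr),
\]
and let $\pi(u)$ be the corresponding sum over all thin cells. The point of the next lemma is that almost every vertex~$u$ has many look-alikes with respect to~$Z$, and that their typical discrepancy is about~$\pi_Z(u)$.

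\begin{lemma}\label{twins}
Let $C'$ be a constant, and let $\mathcal Z$ be a set of $O(n/k)$ pockets with at most~$C'$ cells each. Suppose that for some of the pairs $(u,Z)\in V(G)\times\mathcal Z$ we are given a number $\theta(u,Z)$ with $|\theta(u,Z)|\le C'k$, such that
\begin{equation}\label{request}
\theta(u,Z)\le(1+6\eps)k+\dis_Z(u,v)\quad\text{whenever }u\to v .
\end{equation}
Then all but $O(n/k)$ of these pairs satisfy $\theta(u,Z)\le(1+10\eps)k+\pi_Z(u)$.
\end{lemma}

\begin{proof}
Let $\tau:=\eps/(CC')$, so that $\tau|Z|\le\eps k$ for all $Z\in\mathcal Z$. The \emph{type} of a pair $(u,Z)$ consists of~$Z$, the integer $\lfloor\theta(u,Z)/(\eps k)\rfloor$, and the integers $\lfloor p(u,P)/\tau\rfloor$ for the cells $P\sub Z$. There are $O(n/k)$ types. So only $O(n/k)$ pairs have a type that occurs fewer than $1+1/\tau$ times.

Let $(u_0,Z)$ be any other pair. Let $T$ be the set of vertices~$u$ for which $(u,Z)$ has the same type, and choose distinct $u,v\in T$ uniformly at random. Consider a thin cell $P\sub Z$. For $w\in P$, let $p_w$ be the proportion of vertices of~$T$ that are adjacent to~$w$. The mean~$\bar p$ of these numbers differs from $p_0:=p(u_0,P)$ by at most~$\tau$. By concavity, the expectation of $\frac12|P\cap(N(u)\mathbin{\triangle}N(v))|$ is
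\[
\frac{|T|}{|T|-1}\sum_{w\in P}p_w(1-p_w)\le(1+\tau)|P|\,\bar p(1-\bar p)\le|P|\,p_0(1-p_0)+2\tau|P| .
\]
Furthermore, for every cell $P\sub Z$ the numbers $|N(u)\cap P|$ and $|N(v)\cap P|$ differ by at most~$\tau|P|$. Hence there are distinct $u,v\in T$ with $\dis_Z(u,v)\le\pi_Z(u_0)+3\eps k$. By Lemma~\ref{rounding} we may assume that $u\to v$. Then
\[
\theta(u_0,Z)\le\theta(u,Z)+\eps k\le(1+10\eps)k+\pi_Z(u_0).\qedhere
\]
\end{proof}

We can now account for the degrees of almost all vertices. Put $M:=(1+12\eps)k$.

\begin{lemma}\label{degrees}
There is a set~$R$ of $O(n/k)$ vertices for which the following hold.
\begin{enumerate}[(i)]
\item Every inner vertex $w\notin R$ satisfies $d(w)-\pi(w)\le M$.
\item For every hub $u\notin R$ there are a number $\rho\le M$, disjoint pockets $X^1,\dots,X^a$ and integers $m_1,\dots,m_a\ge0$, where $a\ge0$, such that
\[
\sum_{i=1}^a\bigl|\Omega(X^i)\sm X^i\bigr|\le\rho,\qquad d(u)-\pi(u)\le\rho+\sum_{i=1}^am_i,
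\]
and $m_i\le\min\{|N(u)\cap X^i|,\,M-\rho\}$ for each~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $w\in V_i$ and $Z:=W_i\sm H$. All inner neighbors of~$w$ lie in~$Z$. So every pocket~$X$ satisfies $d(w)\le\phi_w(X)+|N(w)\cap X\cap Z|$. By~(\ref{arrow}), the numbers $\theta(w,Z):=d(w)$ satisfy~(\ref{request}), and (i) follows from Lemma~\ref{twins}.

For (ii), we define the constants
\[
\eta:=\eps/(Cr),\qquad r':=L/\eta,\qquad\zeta:=\eps/r'^2 .
\]
Call two cells $P\sub V_i$ and $Q\sub V_j$ \emph{tied} if $|W_i\cap W_j|\ge\zeta k$. By~(R2), each cell is tied to at most $rC^2/\zeta$ cells. Let $\mathcal Z$ consist of the empty pocket and of all pockets with at most~$r'$ cells whose cells form a connected set under this relation. Since there are at most $qr$ cells, we have $|\mathcal Z|=O(n/k)$.

Let $u$ be a hub. Choose a pocket~$X_u$ that minimizes the submodular function
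\[
\psi(X):=\phi_u(X)+\eta k\|X\| .
\]
Since $\psi(\emptyset)=d(u)\le Lk$, we have $\|X_u\|\le r'$. Divide the cells of~$X_u$ into connected components under the relation of being tied, and let $X^1,\dots,X^a\in\mathcal Z$ be the corresponding pockets. Put $X^0:=\emptyset$. Cells from different components are not tied, so
\begin{equation}\label{overlap}
\sum_{i<j}\bigl|\Omega[X^i]\cap\Omega[X^j]\bigr|\le r'^2\zeta k=\eps k .
\end{equation}

We claim that the numbers
\[
\theta(u,X^i):=\phi_u(X_u)+g_u(X^i)\qquad(0\le i\le a)
\]
satisfy~(\ref{request}). Suppose that $u\to v$, let $X$ be a pocket witnessing this, and put $Y:=X\cap X_u$. By submodularity and the choice of~$X_u$,
\[
\psi(Y)\le\psi(X)+\psi(X_u)-\psi(X\cup X_u)\le\psi(X).
\]
Hence $\phi_u(Y)\le\phi_u(X)+\eps k$. Next, $Y\cup X^i$ is contained in~$X_u$, so the choice of~$X_u$ implies $\phi_u(X_u)\le\phi_u(Y\cup X^i)$. Finally, (\ref{gain bound}), (\ref{gain additive}) and~(\ref{overlap}) give
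\begin{align*}
g_u(Y\cup X^i)&\ge g_u(Y\sm X^i)+g_u(X^i)\\
&\ge g_u(Y)-|N(u)\cap Y\cap X^i|-\eps k+g_u(X^i).
\end{align*}
Recalling that $g_u=d(u)-\phi_u$, we combine these three inequalities to obtain
\[
\phi_u(X_u)+g_u(X^i)\le\phi_u(X)+|N(u)\cap X\cap X^i|+2\eps k .
\]
The claim now follows from~(\ref{arrow}) with $Z=X^i$.

We have $|\theta(u,X^i)|=O(k)$, so Lemma~\ref{twins} applies. It shows that all but $O(n/k)$ hubs~$u$ satisfy
\begin{equation}\label{hub inequality}
\phi_u(X_u)+g_u(X^i)-\pi_{X^i}(u)\le(1+10\eps)k\qquad\text{for all }0\le i\le a .
\end{equation}
For such a hub, let
\[
\rho:=\phi_u(X_u)+2\eps k\quad\text{and}\quad m_i:=\bigl\lfloor\max\{g_u(X^i)-\pi_{X^i}(u),\,0\}\bigr\rfloor .
\]
By~(\ref{hub inequality}) we have $\rho\le M$ and $m_i\le M-\rho$, and by~(\ref{gain bound}) we have $m_i\le|N(u)\cap X^i|$.

A vertex of $\Omega(X^i)\sm X^i$ that lies in no other set $\Omega[X^j]$ belongs to $\Omega(X_u)\sm X_u$. Together with~(\ref{overlap}), this shows that $\sum_i|\Omega(X^i)\sm X^i|\le\phi_u(X_u)+2\eps k=\rho$. Lastly, (\ref{gain additive}) and~(\ref{overlap}) yield
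\[
d(u)=\phi_u(X_u)+g_u(X_u)\le\phi_u(X_u)+\eps k+\sum_{i=1}^a\bigl(m_i+1+\pi_{X^i}(u)\bigr).
\]
As $a\le r'\le\eps k$ for large~$k$, the right-hand side is at most $\rho+\sum_im_i+\pi(u)$.
\end{proof}

\section{Pockets and average degree}\label{discharging}

The constant~$\gamma$ comes from the following lemma, which is independent of the previous sections. In it, $\partial X$ denotes the set of vertices outside~$X$ that have a neighbor in~$X$. A vertex with a loop is its own neighbor.

\begin{lemma}\label{charging}
Let $F$ be a graph, possibly with loops, let $V(F)=H\cup U$ be a partition, and let $M>0$. Suppose that for every $u\in H$ we are given a number $\rho_u\le M$ and a possibly empty family of pairs $(X^i,D^i)$. Assume that for each~$u$ the sets $X^i\sub U$ are disjoint, and that
\[
D^i\sub N(u)\cap X^i,\qquad|D^i|\le M-\rho_u,\qquad\sum_i|\partial X^i|\le\rho_u .
\]
Give each $u\in H$ the charge $\rho_u+\sum_i|D^i|$, and each $w\in U$ the charge $\min\{M,|N(w)|\}$. Then the total charge is at most $\gamma M|F|$.
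\end{lemma}

\begin{proof}
We move charge from~$H$ to~$U$ so that every vertex ends up with at most~$\gamma M$. For $w\in U$ let $b(w):=\max\{M-|N(w)|,0\}$, so that $w$ starts with charge $M-b(w)$.

A \emph{claim} is a triple $(u,X,D)$, where $(X,D)$ is one of the pairs given for~$u$ and $D\ne\emptyset$. We call~$u$ its \emph{owner}. With a claim we associate the numbers
\[
h:=1-\rho_u/M,\qquad s:=|\partial X|/M,\qquad\mu:=\max\{h,s\}.
\]
Note that $u\in\partial X$, so $0<s\le1-h$. Also $|D|\le hM$, so $h>0$. For each claim, its owner sends
\begin{enumerate}[(a)]
\item $\beta/s$ to every $w\in D$,
\item $\dfrac\beta s\cdot\dfrac{|N(w)\cap D|}{\mu M}$ to every $w\in X\sm D$,
\item $b(w)/|\partial X|$ to every $w\in D$.
\end{enumerate}

We shall use the following observation twice. Let $z\in U$. The claims with $z\in D$ have distinct owners, and all these owners are adjacent to~$z$. So they all lie in~$\partial X$ for each of these claims, and therefore
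\begin{equation}\label{few claims}
\sum_{(u,X,D)\colon z\in D}\frac1{|\partial X|}\le1 .
\end{equation}

\medskip\noindent\emph{The vertices of~$U$.}
Let $w\in U$. By~(\ref{few claims}), $w$ receives at most~$b(w)$ under~(c). It remains to show that it receives at most~$\beta M$ under (a) and~(b). Only claims with $w\in X$ contribute, and these have distinct owners. Among them choose one, $(u_0,X_0,D_0)$ say, with $|\partial X_0|$ minimum, and put $\lambda:=\beta M/|\partial X_0|$. Each of these claims has $\beta/s\le\lambda$ and $|D|\le\mu M$, so it contributes at most~$\lambda$. In particular, the claims whose owner lies in~$\partial X_0$ contribute at most $\lambda|\partial X_0\cap H|$ in total.

If the owner of a claim $(u,X,D)$ does not lie in~$\partial X_0$, then $D\cap X_0=\emptyset$. Hence $w\notin D$ and $N(w)\cap D\sub\partial X_0\cap U$. Since $\mu M\ge|\partial X|$, this claim contributes at most $\lambda|D\cap\partial X_0|/|\partial X|$. Summing~(\ref{few claims}) over $z\in\partial X_0\cap U$ shows that all such claims together contribute at most $\lambda|\partial X_0\cap U|$. So $w$ receives at most $\lambda|\partial X_0|=\beta M$, as required.

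\medskip\noindent\emph{The vertices of~$H$.}
A vertex that owns no claim has charge at most~$M$. Now consider a claim $(u,X,D)$ and put
\[
c:=\frac{h+\beta}{h(1-h)} .
\]
We show that the total amount sent for this claim is at least $(1-cs)|D|$. If $\mu<\beta$, then $\beta/s>1$ and (a) alone suffices. So let $\mu\ge\beta$. Every $w\in D$ has at least $(1-s-h)M-b(w)$ neighbors in $X\sm D$. Counting~(b) along the edges between $D$ and $X\sm D$, we see that the total amount is at least
\[
\sum_{w\in D}\Bigl(\frac\beta s+\frac\beta s\cdot\frac{(1-s-h)M-b(w)}{\mu M}+\frac{b(w)}{sM}\Bigr)\ge|D|\cdot\frac\beta s\Bigl(1+\frac{1-s-h}\mu\Bigr).
\]
Thus it is enough to prove that
\begin{equation}\label{key}
\frac\beta s\Bigl(1+\frac{1-s-h}\mu\Bigr)+cs\ge1 .
\end{equation}

Suppose first that $s\le h$, so that $\mu=h$. Then (\ref{key}) is equivalent to
\[
\frac\beta s+s\cdot\frac{h+\beta}{1-h}\ge h+\beta .
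\]
By the inequality of arithmetic and geometric means, the left-hand side is at least $2\sqrt{\beta(h+\beta)/(1-h)}$. This is at least $h+\beta$, because $(h+\beta)(1-h)\le\gamma^2/4=4\beta$ by~(\ref{constants}).

Suppose now that $s>h$, so that $\mu=s$. Then the left-hand side of~(\ref{key}) is
\[
\frac{\beta(1-h)}{s^2}+\frac{cs}2+\frac{cs}2\ge3\Bigl(\frac{\beta(1-h)c^2}4\Bigr)^{1/3}.
\]
This is at least~$1$ if $27\beta(1+\beta/h)^2\ge4(1-h)$. And indeed, by~(\ref{constants}),
\[
27\beta\Bigl(1+\frac\beta h\Bigr)^2+4h\ge27\beta+\frac{54\beta^2}h+4h\ge(27+12\sqrt6)\beta>56\beta>4 .
\]
This proves~(\ref{key}).

The numbers $h$ and~$c$ depend only on~$u$. Over all claims owned by~$u$, the values of~$s$ sum to at most $1-h$, and each claim has $|D|\le hM$. So the final charge of~$u$ is at most
\[
\rho_u+c\cdot hM(1-h)=(1-h)M+(h+\beta)M=\gamma M .\qedhere
\]
\end{proof}

It only remains to put the pieces together.

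\begin{proof}[Proof of Theorem~\ref{tame theorem}]
We may assume that $n:=|G|\ge k$, and we use the notation of Section~\ref{structure}. Let $U$ be the set of inner vertices. For a vertex~$w$ in a cell~$P$, write $\Omega(w):=\Omega(P)$.

If $p(z,P)>0$, then $z\in\Omega(P)$ by~(Z1). Hence every cell~$P$ satisfies
\begin{align*}
\sum_{z\in V(G)}|P|\,p(z,P)\bigl(1-p(z,P)\bigr)&\le\sum_{z\in\Omega(P)}\bigl(|P|-|N(z)\cap P|\bigr)\\
&=\sum_{w\in P}\bigl(|\Omega(w)|-d(w)\bigr).
\end{align*}
Summing over the thin cells gives $\sum_z\pi(z)\le\sum_{w\text{ thin}}(|\Omega(w)|-d(w))$. As $\pi\ge0$, it follows that
\[
2e(G_2)\le\sum_{z\text{ not thin}}\bigl(d(z)-\pi(z)\bigr)+\sum_{w\text{ thin}}|\Omega(w)|,
\]
where the first sum includes the hubs. A thin vertex~$w$ has $|\Omega(w)|\le M$. Any other inner vertex $w\notin R$ has $d(w)-\pi(w)\le\min\{M,|\Omega(w)|\}$, by Lemma~\ref{degrees}~(i) and~(Z1). The vertices in~$R$ have total degree at most $Lk|R|=O(n)$, which is at most $\eps kn$ for large~$k$. Therefore
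\begin{equation}\label{total}
2e(G_2)\le\eps kn+\sum_{u\in H\sm R}\bigl(d(u)-\pi(u)\bigr)+\sum_{w\in U}\min\{M,|\Omega(w)|\}.
\end{equation}

Let $F$ be the graph on~$V(G)$, with loops allowed, in which each $w\in U$ is joined to all of~$\Omega(w)$. By~(Z1), the neighborhood of~$w$ in~$F$ is exactly $\Omega(w)$, and $F$ contains every edge of~$G_2$ with an end in~$U$. For a hub $u\notin R$, take $\rho_u:=\rho$ and the pockets~$X^i$ from Lemma~\ref{degrees}~(ii), and let $D^i$ consist of~$m_i$ neighbors of~$u$ in~$X^i$. For a hub $u\in R$, take $\rho_u:=0$ and the empty family. Then the hypotheses of Lemma~\ref{charging} hold, and so the two sums in~(\ref{total}) add up to at most $\gamma Mn$.

Since $e(G)\le e(G_2)+3\eps kn$ and $12\gamma<13$, we conclude that
\[
d(G)\le\gamma M+7\eps k\le(\gamma+20\eps)k .
\]
If $n\le Lk$, then $H=\emptyset$ by~(R1), and (\ref{total}) gives $d(G)\le M+7\eps k\le(1+20\eps)k$.
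\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii) and Theorem~\ref{small}]
Let $L\ge3$ be an integer and $0<\eps'<1$, let $k$ be large, and let $\lc(G)\le k$. By Lemmas \ref{menger} and~\ref{tame subgraph} and Theorem~\ref{tame theorem},
\[
\Bigl(1-\frac1{L-1}\Bigr)d(G)-2\le(\gamma+20\eps')(k+2).
\]
Since $L$ can be chosen arbitrarily large and $\eps'$ arbitrarily small, this proves Theorem~\ref{main}~(ii).

If $|G|\le Lk$, then $G$ itself is $(k+2,L)$-tame by Lemma~\ref{menger}. Hence $d(G)\le(1+20\eps')(k+2)$, which proves Theorem~\ref{small}.
\end{proof}

\section{Concluding remarks}\label{conclusion}

In terms of average degree, Theorem~\ref{main} has the following consequence.

\begin{corollary}
For all sufficiently large~$k$, every graph of average degree at least $1.072k$ contains two vertices joined by more than~$k$ internally disjoint paths. This becomes false if $1.072$ is replaced by~$1.071$.
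\end{corollary}

The first case of~(\ref{key}) holds with equality precisely when $s=2-\sqrt3$ and $h=1-2s$. These are the parameters of the graphs in Section~\ref{construction}, where each vertex of large degree has two pockets, each with a boundary of about $(2-\sqrt3)k$ vertices. It would be interesting to know whether every nearly extremal graph is built, up to a small proportion of its edges, from nearly complete pockets of this size.

Our result is asymptotic in~$k$, and it does not determine~$c_k$ for any fixed $k\ge5$. The iterated refinement in Lemma~\ref{cells} also makes the error term in Theorem~\ref{main}~(ii) decay very slowly. What is the true order of $c_k-(4-2\sqrt3)k$?

Finally, for $n\ge k+1$ the ratio $e_k(n)/(kn)$ is at most $\frac12+o(1)$ when $n=O(k)$, by Theorem~\ref{small}. Disjoint copies of the graphs from Section~\ref{construction} show that it is $4-2\sqrt3+o(1)$ when $n/k^2\to\infty$. How does it behave for $n=k^a$ with $1<a<2$?

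\end{document}
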